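\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\Q}}\newcommand{\hh}{\hat h}
\DeclareMathOperator{\rk}{rank}\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\av}{Av}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{qB}{Question B}
\newtheorem*{qU}{Question U}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Bounded Mordell--Weil ranks under polynomial base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over $\Qb(t)$ with multiplicative reduction at
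infinity. We bound its rank after a polynomial base change $t=f(u)$
independently of the degree of $f$. The rank over $\C(u)$ is bounded in terms
of $E$ and the archimedean size of the critical values of $f$. If $E$ and $f$
are defined over $\Q$ and the node at infinity is split over $\R$, the rank over
$\Q(u)$ is at most a constant plus the number of pairs of non-real roots of $f$.
The results are unconditional.
\end{abstract}
\maketitle

\section{Introduction and discussion}

Let $k$ be a number field and $E/k(t)$ the generic fibre of an elliptic
fibration over the projective line. For a nonconstant polynomial $f$, we write
$E_f$ for the curve obtained by substituting $t=f(u)$. \emph{Throughout the
paper, $E$ has multiplicative reduction at $t=\infty$.} Its $j$-invariant is
then nonconstant. Hence $E_f(\C(u))$ is finitely generated, and it equals
$E_f(\Qb(u))$ when $f\in\Qb[u]$.

Under Tate's conjecture, the formula of Nagao and Rosen--Silverman \cite{rosi},
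extended to general fibrations by Hindry, Pacheco and Wazir \cite{hpw},
expresses the rank over $k(u)$ as a mean of traces of Frobenius. Estimating these
traces one prime at a time gives a bound linear in the degree of the conductor.
Such a bound also holds unconditionally, and for $E_f$ it is linear in $\deg f$.
In characteristic zero the true size of the rank is unknown, and the following
questions are open.

\begin{qB}
Are the ranks of nonconstant elliptic curves over $\Q(u)$, or even over $\C(u)$,
bounded?
\end{qB}

\begin{qU}[Ulmer {\cite[\S6]{ul2}}]
Is the rank of a fixed non-isotrivial elliptic curve over $\C(t)$ bounded in
every tower of rational function fields?
\end{qU}

We prove boundedness for families of base changes of unbounded degree, with
unboundedly many parameters and no condition on the monodromy group. For a real
polynomial $f$, let $r_2(f)$ be the number of conjugate pairs of non-real roots,
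counted without multiplicity. For $f$ with coefficients in a number field $K$,
put
\[
a(f)=\av_\sigma\ \log\max\bigl(\{1\}\cup\{|f^\sigma(z)|:(f^\sigma)'(z)=0\}\bigr),
\]
where $\av_\sigma$ is the average over the embeddings $\sigma:K\to\C$. Thus
$a(f)\le\log R$ if all conjugates of all critical values have modulus at most
$R\ge1$, whatever their number, degrees or denominators.

Both of our main results follow from a single inequality (\S4,
Theorem~\ref{main}). The letter $C$ denotes a constant depending only on $E$.

\begin{theorem}\label{thA}
Suppose that $k$ is totally real and that the node at infinity is split over
$\R$ at every embedding of $k$. For every totally real number field $K\supset k$
and every nonconstant $f\in K[u]$,
\[
\rk E_f(K(u))\le C+\sum_{\sigma:K\to\R}r_2(f^\sigma).
\]
In particular, if $k=\Q$, the rank of $E_f(\Q(u))$ is bounded as $f$ runs over
all nonconstant polynomials in $\Q[u]$ with only real roots.
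\end{theorem}

\begin{theorem}\label{thB}
For every nonconstant $f\in\Qb[u]$,
\[
\rk E_f(\C(u))\le\exp\bigl(C(1+a(f))^2\bigr).
\]
\end{theorem}

\begin{corollary}\label{coA}
Let $E/\C(t)$ have multiplicative reduction at infinity and let
$\mathcal B\subset\C$ be finite. The rank of $E_f(\C(u))$ is bounded as $f$ runs
over all nonconstant polynomials whose critical values lie in $\mathcal B$.
\end{corollary}

\begin{corollary}\label{coB}
Let $u_0=t$ and $u_{n-1}=\varphi_n(u_n)$, where the $\varphi_n$ are nonconstant
polynomials, and put $f_n=\varphi_1\circ\dots\circ\varphi_n$. The group
$E\bigl(\bigcup_n\C(u_n)\bigr)$ is finitely generated in each of these cases.
\begin{enumerate}
\item $E$ and the $\varphi_n$ are defined over $\Qb$, and $a(f_n)$ is bounded.
\item $E$ and the $\varphi_n$ are defined over $\C$, and the critical values of
all the $f_n$ lie in one finite set.
\end{enumerate}
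\end{corollary}

\begin{remark}
For instance, by Theorem \ref{thA} the curves
\begin{equation}\label{ex}
y^2=x^3+c^2(u-a_1)^2\cdots(u-a_d)^2\,x^2+1
\qquad(d\ge1,\ c\in\Q^\times,\ a_i\in\Q)
\end{equation}
have absolutely bounded rank over $\Q(u)$. Our results are special to
characteristic zero. For $p$ odd, the base change of $y^2=x(x+1)(x+t^2)$ by
$t=u^{(p^n+1)/2}$ has rank $p^n-1$ over $\overline{\mathbb F}_p(u)$ \cite{ul1}.
\end{remark}

\begin{remark}
Silverman \cite{si00,si04} used the formula of \cite{rosi} to improve the linear
bound in abelian covers, and Ellenberg \cite{el} freed these results from Tate's
conjecture. Silverman conjectured that the rank over $k(u)$ is $O(N/\log N)$,
where $N$ is the degree of the conductor; see \cite{gl} for an approach by
descent. Boundedness under the base changes $t=u^n$ was proved for particular
curves by Stiller \cite{st} and Fastenberg \cite{fa}, among others. Ulmer
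\cite{ul2} treated all rational base changes of a very general surface of height
at least three.

The closest work is that of Dolce and Tropeano \cite{dt}. They bound the rank of
any abelian variety in abelian covers with fixed branch locus, and answer
Question U when the Galois closures have bounded genus. They also show that the
rank can be unbounded in non-abelian covers with fixed branch locus. They need
no hypothesis on the reduction at infinity. Our covers, on the other hand, may
have monodromy group $S_d$, and in Theorems \ref{thA} and \ref{thB} the branch
locus varies. The methods are different.
\end{remark}

\begin{remark}
The proof concerns the parameters $u$ at which a section becomes torsion. For a
fixed surface they have bounded height \cite{si83}. We bound the mean height of
$f(u)$ uniformly in $f$. The product formula then forces the Betti measure of
each section to lie within $O(1/\deg f)$, in logarithmic energy, of the
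equilibrium measure of a lemniscate of $f$. But the Betti measures of an
$r$-dimensional space of sections cannot all be so close to one measure: their
mean distance from it is at least of order $(\log r)/\deg f$. The degree
cancels, and $r$ is bounded.

The potentials and measures attached to real combinations of sections come from
DeMarco--Mavraki \cite{dm1,dm2} and Corvaja--Demeio--Masser--Zannier
\cite{cdmz}. The passage from heights to energy is Fekete's discriminant
argument, as used in quantitative equidistribution \cite{frl}.
\end{remark}

\begin{remark}
We prove neither Nagao's nor Tate's conjecture, and Questions B and U remain open
in general. We do not know whether the terms $r_2(f)$ and $a(f)$ can be removed.
They enter only through the winding class of Definition~\ref{wind}.
\end{remark}

Section 2 collects what we need on Betti measures, lemniscates and the Tate
curve. In \S3 we bound the height of torsion parameters
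(Proposition \ref{height}). In \S4 we estimate the energy from both sides and
deduce the two theorems. The corollaries and some examples are in \S5.

\section{Geometric tools}

Fix an equation $y^2=x^3+a_4x+a_6$ for $E$ over $k[t]$. Let $S$ be the set of
zeros of its discriminant, which is nonempty because $E$ is not isotrivial. Let
$k'/k$ be a finite extension which contains $S$ and splits the node at infinity.
In \S\S2--3, $K\supset k'$ is a number field, $f\in K[u]$ has degree $d\ge1$, and
$U=\mathbb A^1\setminus f^{-1}(S)$.

For a place $v$ of $K$ we use the absolute value extending the usual one on
$\Q_v$, and the weight $n_v=[K_v:\Q_v]/[K:\Q]$. At finite places analytic spaces
are Berkovich spaces over $\C_v$. We write $h$ for the absolute logarithmic Weil
height, $D(z,\rho)$ for an open disc in $\C$, and $dA$ for Lebesgue measure.
Constants implied by $\ll$ and $\gg$ are absolute.

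Choose an equation $y^2=x^3+A_fx+B_f$ for $E_f$ which is minimal over $K[u]$,
with discriminant $\Delta_f$. Let $12\chi$ be the degree of the minimal
discriminant on $\mathbb P^1$, and let $\hh(P)=\frac12\lim n^{-2}\deg x(nP)$. A
section is \emph{narrow} if it meets the identity component of every fibre. The
narrow sections form a torsion-free subgroup of finite index, and Shioda's
formula \cite{sh} gives
\begin{equation}\label{shioda}
\hh(P)=\chi+(P\cdot O)\qquad(P\ne O\text{ narrow}).
\end{equation}

\subsection*{Betti measures}
Fix an embedding of $K$ in $\C$. On a disc in $U$, write the fibres as
$\C/(\Z+\tau\Z)$ with $Y=\im\tau>0$. Write a logarithm of the section $P$ as
$\zeta=b_1+b_2\tau$, with $b_1,b_2$ real. The \emph{Betti measure}
$\mu_P=db_1\wedge db_2$ is independent of these choices. The form
$db_1+\tau\,db_2=d\zeta-b_2\,d\tau$ has type $(1,0)$ and imaginary part
$Y\,db_2$, so
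\begin{equation}\label{density}
\mu_P=Y|\nabla b_2|^2\,dA .
\end{equation}
We use the formula
\begin{equation}\label{mass}
\mu_P(U)=\hh(P)
\end{equation}
of \cite[Theorem 3.2]{cdmz}. It is stated there for pullbacks of the Legendre
family, and the general case follows by finite base change.

The forms $db_i$ are additive in $P$. Hence $\mu_x$ is defined for every
$x\in E_f(\C(u))\otimes\R$, and \eqref{density}, \eqref{mass} remain valid. We
view $\mu_x$ as an absolutely continuous measure on $\C$. For a section $P$ of
infinite order put
\[
Z_m=\{z\in U(\overline K):2^mP(z)=O\},\qquad N_m=\#Z_m .
\]

\begin{lemma}[Cf.\ \cite{cdmz}]\label{equi}
We have $N_m\sim4^m\hh(P)$, and the uniform probability measures on $Z_m$
converge weakly on $\C$ to $\mu_P/\hh(P)$.
\end{lemma}

\begin{proof}
Let $V$ be a small disc around a point where the density \eqref{density} is
positive. The map $(b_1,b_2)$ is a diffeomorphism from $V$ onto a domain of area
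$\mu_P(V)$, and $Z_m\cap V$ corresponds to the points of $2^{-m}\Z^2$ in that
domain. Therefore $\liminf4^{-m}\#(Z_m\cap V)\ge\mu_P(V)$ for every open set
$V$. Also $2N_m\le\deg x(2^mP)\sim2\cdot4^m\hh(P)$. Both assertions now follow
from \eqref{mass}.
\end{proof}

\begin{lemma}\label{submean}
If $D(z,\delta)\subset U$, the density of $\mu_x$ at $z$ is
$\ll\delta^{-2}\mu_x(D(z,\delta))$.
\end{lemma}

\begin{proof}
By scaling take $z=0$ and $\delta=1$, and let $\|\cdot\|$ be the $L^2$ norm on
$D(0,\frac12)$. The function $Y$ is positive and harmonic. Thus
$\frac13\le Y/Y(0)\le3$ on $D(0,\frac12)$, and $|\nabla Y(0)|\le2Y(0)$. Let $b$
be $b_2$ minus its mean over that disc. Since $Yb_2=\im\zeta$, the function $Yb$
is harmonic. Interior estimates and Poincar\'e's inequality give
\[
|(Yb)(0)|+|\nabla(Yb)(0)|\ll\|Yb\|\ll Y(0)\|\nabla b\| .
\]
Hence $|\nabla b(0)|\ll\|\nabla b\|$, and we conclude by \eqref{density}.
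\end{proof}

\subsection*{Lemniscates}
Suppose that $f$ is monic, and fix a place $v$. For $\rho>0$ let $\nu_\rho$ be
$1/d$ times the pullback by $f$ of the equilibrium measure of the disc
$|t|_v\le\rho$. The latter is the uniform measure on the boundary circle if $v$
is archimedean, and the Dirac mass at the Gauss point of the disc otherwise.
Since $\prod_{f(u)=t}(u-z)=\pm(t-f(z))$, we have
\begin{equation}\label{jensen}
\int\log|u-z|_v\,d\nu_\rho(u)=\frac1d\log\max(\rho,|f(z)|_v).
\end{equation}
Pushforward by $f$ preserves subharmonicity (see \cite[Chapters 7--9]{br} for
finite $v$). This gives two monotonicity properties.
\begin{enumerate}
\item[(M1)] If $\phi$ is subharmonic on the affine line, then
$\int\phi\,d\nu_\rho$ is nondecreasing in $\rho$.
\item[(M2)] If $\phi$ is subharmonic on $\{|f|_v>R\}\cup\{\infty\}$, then
$\int\phi\,d\nu_\rho$ is nonincreasing for $\rho>R$. If $\phi$ is harmonic
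there, the integral equals $\phi(\infty)$.
\end{enumerate}

\begin{lemma}\label{hardy}
Let $F\in\C[u]$ have degree $d\ge1$, and let $\rho,L>0$. Then
\[
\int_{|F|\le\rho}\frac{dA(z)}{\dist(z,\{|F|\ge e^L\rho\})^2}\le\frac{32\pi d}{L}.
\]
\end{lemma}

\begin{proof}
By the maximum principle, the components of $\{|F|<e^L\rho\}$ are simply
connected. On each such component $V$, Ancona's form of Hardy's inequality
\cite{an} states that
\[
\int_V\frac{\psi^2\,dA}{\dist(\cdot,\partial V)^2}\le16\int_V|\nabla\psi|^2dA
\qquad(\psi\in H^1_0(V)).
\]
Apply it to $\psi=1-L^{-1}\log^+|F/\rho|$. By conformal invariance, the
Dirichlet integral of $\psi$ over all the components is $2\pi d/L$.
\end{proof}

\subsection*{The Tate curve at infinity}
We refer to \cite[Chapter V]{ataec}. Let the fibre at infinity have type $I_b$.
Over $k'((1/t))$, the curve $E$ is isomorphic to the Tate curve with a parameter
$q\in t^{-b}k'[[1/t]]^\times$. The isomorphism is
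$(x',y')\mapsto(\alpha^2(x'+\frac1{12}),\alpha^3(y'+\frac{x'}2))$, where
$\alpha^2=-18a_6E_4(q)/(a_4E_6(q))$ and $E_4,E_6$ are the Eisenstein series.

The parameter $q$ is a convergent power series in $1/j$ with integer
coefficients. Hence $q$ and $\alpha$ converge near $t=\infty$ at every place. At
almost every place they have integral coefficients and unit leading coefficient.
We can thus fix numbers $R_v(E)\ge1$ for the places of $k'$, almost all equal to
$1$, such that on $|t|_v>R_v(E)$ both series converge, have no zeros, and satisfy
\begin{equation}\label{qsize}
\tfrac b2\log|t|_v\le-\log|q(t)|_v\le2b\log|t|_v .
\end{equation}
We take one value $R_\infty$ for all archimedean places. A place of $K$ inherits
the number attached to the place below it.

Let $R\ge R_v(E)$ and $\Omega=\{u\in\mathbb A^{1,\mathrm{an}}:|f(u)|_v>R\}$. This
is a connected open subset of $U^{\mathrm{an}}$. Over $\Omega$, the Tate
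parametrisation is a covering of our family of elliptic curves by
$\mathbb G_m^{\mathrm{an}}\times\Omega$, with group $q(f)^\Z\cong\Z$.

\begin{definition}\label{wind}
The \emph{winding class} of a section $P$ on $\Omega$ is the class in
$H^1(\Omega,\Z)$ of the pullback of this covering by $P$.
\end{definition}

The winding class is additive in $P$. It vanishes exactly when $P$ lifts to an
invertible analytic function $w$ on $\Omega$. At a finite place it always
vanishes, because connected open subsets of the Berkovich line are simply
connected. At an archimedean place it is the class of the continuous map
\begin{equation}\label{beta}
\beta_P=\frac{\log|w|}{\log|q(f)|}:\Omega\longrightarrow\R/\Z,
\end{equation}
where $w$ is any local lift. Up to the sign fixed by the choice of $\alpha$, it
then depends only on the complex curve, polynomial and section.

\begin{lemma}\label{lift}
Let $P\in E_f(K(u))$ be narrow. There is a series $w\in K[[1/u]]^\times$ which,
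at every place, converges near $\infty$ and lifts $P$. If the winding class of
$P$ on $\Omega$ vanishes, then $w$ extends to an invertible analytic function on
$\Omega\cup\{\infty\}$ lifting $P$.
\end{lemma}

\begin{proof}
Over $K((1/u))$, the Tate parametrisation identifies the units with the points of
nonsingular reduction. This defines $w$. At $q=0$ the parametrisation is an
isomorphism from $\mathbb G_m$ onto the smooth locus of the nodal cubic, so it is
a local analytic isomorphism along that fibre. Thus $P$ has an invertible
analytic lift near $\infty$, and by uniqueness its expansion is $w$. If the
pulled back covering is trivial, this lift lies in one sheet and extends to
$\Omega$.
\end{proof}

\section{Heights of torsion parameters}

In this section $f$ is monic. At finite places put $R_v=R_v(E)$. At archimedean
places let $R_v\ge R_\infty$ be arbitrary. Set
\begin{equation}\label{H}
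H=15\sum_vn_v\log R_v .
\end{equation}

\begin{proposition}\label{height}
Let $P\in E_f(K(u))$ be a nonzero narrow section whose winding class on
$\{|f|_v>R_v\}$ vanishes for every archimedean $v$. Then
\[
\limsup_{m\to\infty}\frac1{N_m}\sum_{z\in Z_m}h(f(z))\le H .
\]
\end{proposition}

Write $x(P)=X_0/W_0$ with $X_0,W_0\in K[u]$ coprime, and define
\begin{align*}
X_{m+1}&=X_m^4-2A_fX_m^2W_m^2-8B_fX_mW_m^3+A_f^2W_m^4,\\
W_{m+1}&=4W_m(X_m^3+A_fX_mW_m^2+B_fW_m^3).
\end{align*}
Then $x(2^mP)=X_m/W_m$, so $W_m$ vanishes to order at least two on $Z_m$. The
resultant of the two quartic forms is a nonzero constant times $\Delta_f^2$. By
Tate's telescoping argument, the limit
\[
g_v=\lim_{m\to\infty}4^{-m}\log\max(|X_m|_v,|W_m|_v)
\]
exists uniformly on compact subsets of $U^{\mathrm{an}}$. If $\lambda_v$ denotes
the N\'eron local height on the fibres, normalised as in
\cite[Chapter VI]{ataec}, the duplication formula for $\lambda_v$ gives (see
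also \cite{dm1})
\begin{equation}\label{neron}
g_v(u)=2\lambda_v(P(u))+\log|W_0(u)|_v+\tfrac16\log|\Delta_f(u)|_v .
\end{equation}

\begin{lemma}\label{local}
There is $c\in K^\times$ such that, for every place $v$ and every $\rho>R_v$,
\[
\int g_v\,d\nu_\rho\le\frac16\log|c|_v+\frac{30\,\hh(P)}d\log\rho .
\]
\end{lemma}

\begin{proof}
Let $\Omega=\{|f|_v>R_v\}$ and let $w$ be the lift of Lemma \ref{lift}. Write $q$
for $q(f(u))$, and put
\[
\ell=-\log|q|_v,\qquad\Theta=(1-w)\prod_{n\ge1}(1-q^nw)(1-q^nw^{-1}).
\]
By \cite[Theorems VI.3.4 and VI.4.2]{ataec}, at finite and infinite places alike,
\[
2\lambda_v(P(u))=\frac{(\log|w|_v)^2}{\ell}+\log|w|_v+\frac\ell6-2\log|\Theta|_v .
\]
The right side is unchanged by $w\mapsto qw$, so no normalisation of $w$ is
needed. Combining this with \eqref{neron}, we obtain on $\Omega$
\begin{equation}\label{split}
g_v=\frac{(\log|w|_v)^2}{\ell}+\frac16\log|\Phi|_v,
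\qquad\Phi=\frac{\Delta_f}{q}\left(\frac{wW_0}{\Theta^2}\right)^6 .
\end{equation}

Both $W_0$ and $\Theta^2$ vanish at the points where $P$ meets $O$, to twice the
intersection multiplicity. So $\Phi$ is invertible on $\Omega$, and
\eqref{split} holds on all of $\Omega$ by continuity. At infinity, $\Delta_f/q$
has a pole of order $12\chi$ and $W_0/\Theta^2$ has a pole of order
$2(P\cdot O)$. By \eqref{shioda}, the leading term of $\Phi$ is therefore
$c\,u^{12\hh(P)}$. Here $c\in K^\times$ is independent of $v$, since it is
computed in $K((1/u))$.

Apply (M2) to the harmonic function $\log|\Phi^d/f^{12\hh(P)}|_v$. This gives
\begin{equation}\label{mean}
\int g_v\,d\nu_\rho=J(\rho)+\frac16\log|c|_v+\frac{2\hh(P)}d\log\rho,
\qquad J(\rho)=\int\frac{(\log|w|_v)^2}{\ell}\,d\nu_\rho .
\end{equation}
The function $(\log|w|_v)^2$ is the square of a harmonic function on
$\Omega\cup\{\infty\}$, so it is subharmonic. From \eqref{qsize} and (M2) we get
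\[
J(\rho^8)\le\frac{\int(\log|w|_v)^2d\nu_{\rho^8}}{4b\log\rho}
\le\frac{\int(\log|w|_v)^2d\nu_{\rho}}{4b\log\rho}\le\frac12J(\rho).
\]
On the other hand, the functions $\log\max(|X_m|_v,|W_m|_v)$ are subharmonic on
the affine line. By (M1) and uniform convergence,
$\int g_v\,d\nu_\rho\le\int g_v\,d\nu_{\rho^8}$. By \eqref{mean} this says
\[
J(\rho)\le J(\rho^8)+\frac{14\hh(P)}d\log\rho .
\]
Hence $J(\rho)\le28\hh(P)d^{-1}\log\rho$, which we substitute in \eqref{mean}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{height}]
Choose a finite set $T$ of places, containing the archimedean ones, outside which
$R_v=|c|_v=1$ and $f,A_f,B_f,X_0,W_0$ have integral coefficients. Take
$\rho_v>R_v$ for $v\in T$, and $\rho_v=1$ otherwise. For $v\notin T$, the measure
$\nu_1$ is the Dirac mass at the Gauss point of the unit disc, so
$\int\log|W_m|_v\,d\nu_1\le0$ for all $m$.

Sum \eqref{jensen} over the roots of $W_m$ and over all places. The leading
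coefficient of $W_m$ disappears by the product formula, and we obtain
\[
\frac2d\sum_{z\in Z_m}h(f(z))\le\sum_{v\in T}n_v\int\log|W_m|_v\,d\nu_{\rho_v}.
\]
Divide by $4^m$ and let $m\to\infty$. By Lemma \ref{local} and the product
formula for $c$, the upper limit of the right side is at most
\[
\sum_{v\in T}n_v\int g_v\,d\nu_{\rho_v}\le\frac{30\,\hh(P)}d\sum_{v\in T}n_v\log\rho_v .
\]
Now use $N_m\sim4^m\hh(P)$, and let each $\rho_v$ decrease to $R_v$.
\end{proof}

\section{Energy computations}

This section proves the following result and derives Theorems \ref{thA} and
\ref{thB} from it.

\begin{theorem}\label{main}
Let $K\supset k$ be a number field and $f\in K[u]$ a nonconstant polynomial. For
each $\sigma:K\to\C$ let $R_\sigma=R_{\bar\sigma}\ge R_\infty$. Let
$\Gamma\subset E_f(K(u))$ be a group of narrow sections. Suppose that for all
$P\in\Gamma$ and all $\sigma$, the winding class of $P^\sigma$ on
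$\{|f^\sigma|>R_\sigma\}$ vanishes. Then
\[
\rk\Gamma\le\exp\Bigl(C\bigl(1+\av_\sigma\log R_\sigma\bigr)^2\Bigr),
\]
where $C$ depends only on $E$.
\end{theorem}

Give the set of open discs $D=D(z_0,\rho)$ the measure
$d\mathfrak m=\pi^{-1}\rho^{-3}\,dA(z_0)\,d\rho$. For a finite signed measure
$\eta$ on $\C$ of total mass zero, put
\[
I(\eta)=\int\eta(D)^2\,d\mathfrak m(D)\in[0,\infty].
\]
This is the logarithmic energy, written in the manner of the Fefferman--de la
Llave decomposition of the Coulomb kernel \cite{fdl}.

\begin{lemma}\label{discrete}
Let $f\in\C[u]$ be monic of degree $d$ and let $R\ge1$. Let $Z_m\subset\C$ be
sets of cardinality $N_m\to\infty$ whose uniform measures converge weakly to an
absolutely continuous probability measure $\mu$. Then
\[
I(\mu-\nu_R)\le\frac{\log R}d+\liminf_m\Bigl(-\frac1{N_m^2}
\sum_{\substack{z,z'\in Z_m\\z\ne z'}}\log|z-z'|
+\frac2{dN_m}\sum_{z\in Z_m}\log^+|f(z)|\Bigr).
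\]
\end{lemma}

\begin{proof}
For $0\le\epsilon\le1$ set
\[
\kappa_\epsilon(z)=\int_\epsilon^\infty\Bigl(
\frac{\operatorname{area}(D(0,\rho)\cap D(z,\rho))}{\pi\rho^2}
-\mathbf 1_{\rho>1}\Bigr)\frac{d\rho}\rho .
\]
By scaling, $\kappa_0(z)=c_0-\log|z|$ for a constant $c_0$. For $\epsilon>0$, the
function $\kappa_\epsilon$ is continuous and equals $\kappa_0$ on
$|z|\ge2\epsilon$. It increases to $\kappa_0$ as $\epsilon\to0$. The potential of
$\nu_R$ is continuous by \eqref{jensen}, so Dini's theorem shows that
$\omega(\epsilon)=\sup\,(\kappa_0-\kappa_\epsilon)*\nu_R$ tends to zero.

Let $\eta_m$ be the uniform measure on $Z_m$ minus $\nu_R$. It has compact
support and mass zero, so Fubini's theorem gives
\[
\int_{\rho>\epsilon}\eta_m(D)^2d\mathfrak m=\iint\kappa_\epsilon(z-z')\,d\eta_m\,d\eta_m .
\]
Expand the right side and use \eqref{jensen}. It is at most
\[
\frac{\kappa_\epsilon(0)-c_0}{N_m}-\frac1{N_m^2}\sum_{z\ne z'}\log|z-z'|
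+\frac2{dN_m}\sum_z\log\max(R,|f(z)|)-\frac{\log R}d+2\omega(\epsilon).
\]
For every disc, $\eta_m(D)\to(\mu-\nu_R)(D)$. Apply Fatou's lemma, let
$\epsilon\to0$, and use $\log\max(R,|f|)\le\log R+\log^+|f|$.
\end{proof}

We first bound the energy from above. In the setting of Theorem \ref{main},
assume that $K\supset k'$ and that $f$ is monic. With $H$ as in \eqref{H}, put
\begin{gather*}
\Psi_\sigma(t)=\log^+|t|+\sum_{s\in S}\log^+\frac1{|t-\sigma(s)|},\\
H'=(1+\#S)H+\sum_{s\in S}(h(s)+\log2).
\end{gather*}
A superscript $\sigma$ indicates the embedding used to define a measure.

\begin{proposition}\label{upper}
For every $x\in\Gamma\otimes\R$ with $\hh(x)=1$ and every $R\ge1$,
\[
\av_\sigma I(\mu_x^\sigma-\nu_R^\sigma)\le\frac{2H+\log R}d,
\qquad\av_\sigma\int\Psi_\sigma\circ f^\sigma\,d\mu_x^\sigma\le H'.
\]
\end{proposition}

\begin{proof}
By Fatou's lemma, both left sides are lower semicontinuous in $x$. So it suffices
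to treat the dense set of vectors $x=P/\hh(P)^{1/2}$ with $0\ne P\in\Gamma$. The
sets $Z_m$ attached to $P$ are Galois stable over $K$, and Lemma \ref{equi}
applies at every $\sigma$.

Since $h(t-s)\le h(t)+h(s)+\log2$, Proposition \ref{height} gives
\[
\limsup_m\av_\sigma\frac1{N_m}\sum_{z\in Z_m^\sigma}\Psi_\sigma(f^\sigma(z))\le H'.
\]
The functions $\Psi_\sigma\circ f^\sigma$ are nonnegative and lower
semicontinuous, so the second inequality follows.

For the first, let $V_m\in K^\times$ be the product of $z-z'$ over the ordered
pairs of distinct points of $Z_m$. The polynomial
$p_i=u^{i-d\lfloor i/d\rfloor}f^{\lfloor i/d\rfloor}$ is monic of degree $i$.
Hence $V_m=\pm\det(p_i(z))^2$, where $0\le i<N_m$ and $z\in Z_m$. At a finite
place, the ultrametric inequality gives
\[
\log|V_m|_v\le2\sum_{z\in Z_m}\Bigl(\frac{N_m}d\log^+|f(z)|_v+d\log^+|z|_v\Bigr).
\]
By the product formula for $V_m$,
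\begin{multline*}
\av_\sigma\Bigl(-\frac{\log|\sigma V_m|}{N_m^2}
+\frac2{dN_m}\sum_{z\in Z_m^\sigma}\log^+|f^\sigma(z)|\Bigr)\\
\le\frac2{dN_m}\sum_{z\in Z_m}h(f(z))+\frac{2d}{N_m^2}\sum_{z\in Z_m}h(z).
\end{multline*}
By Proposition \ref{height}, the first term on the right has upper limit at most
$2H/d$. The second tends to zero, because $h(z)\le h(f(z))+O_f(1)$. We conclude
by Lemma \ref{discrete}.
\end{proof}

The lower bound is analytic and concerns a single embedding, which we omit from
the notation. Let $M\subset E_f(\C(u))\otimes\R$ be a subspace of dimension
$r\ge2$, with the Euclidean structure given by $\hh$. Write $\av_x$ for the mean
over its unit sphere, and put $\bar\mu=\av_x\mu_x$.

\begin{proposition}\label{lower}
Let $f$ be monic of degree $d$, and let $R\ge e$ satisfy $|s|\le R$ for all
$s\in S$. Suppose that the set
\[
\mathcal T=\{z:|f(z)|\le R,\ \dist(f(z),S)\ge1/R\}
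\]
has $\bar\mu(\mathcal T)\ge\frac12$. Then, for an absolute constant $c_1>0$,
\[
\av_xI(\mu_x-\nu_R)\ge\frac1d\Bigl(\frac{c_1\log r}{\#S\,\log R}-2\Bigr).
\]
\end{proposition}

\begin{proof}
Write $\nu=\nu_R$. By \eqref{density}, $\mu_x=\langle Q_zx,x\rangle\,dA(z)$,
where $Q_z$ is a positive semidefinite operator on $M$ of rank at most two. Put
$T_D=\int_DQ_z\,dA(z)$. Then $\bar\mu$ has density $p(z)=\tr(Q_z)/r$.

\emph{Step 1: a single disc.} For a symmetric operator $T$ on $M$,
\[
\av_x\langle Tx,x\rangle^2=\frac{(\tr T)^2+2\tr(T^2)}{r(r+2)} .
\]
It follows that
\begin{equation}\label{var}
\begin{aligned}
\av_x(\mu_x(D)-\nu(D))^2
&=\frac{2\tr(T_D^2)}{r(r+2)}+\frac{r\,\bar\mu(D)^2}{r+2}
-2\bar\mu(D)\nu(D)+\nu(D)^2\\
&\ge\frac{\tr(T_D^2)}{r^2}-\frac{2\nu(D)^2}r ,
\end{aligned}
\end{equation}
where we have minimised over the value of $\bar\mu(D)$ and used $r\ge2$. We shall
integrate this inequality over the family
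\[
\mathcal F=\{D(z_0,\rho):3\rho\le\Lambda(z_0)\},
\qquad\text{where }\Lambda(z)=\dist(z,\{|f|\ge e^rR\}).
\]
The function $\Lambda$ is $1$-Lipschitz.

\emph{Step 2: the negative term.} Let $z$ lie in the support of $\nu$. If
$z\in D(z_0,\rho)\in\mathcal F$, then $2\rho\le\Lambda(z)$ and
$D(z_0,\rho)\subset D(z,2\rho)$. Therefore
\[
\int_{\mathcal F}\nu(D)^2d\mathfrak m
\le\int d\nu(z)\int_0^{\Lambda(z)}\nu(D(z,\rho))\frac{d\rho}\rho .
\]
The function $G=d^{-1}\log^+|f/R|$ has Riesz measure $\nu$ and vanishes at $z$.
By Jensen's formula, the inner integral is the mean of $G$ over the circle of
centre $z$ and radius $\Lambda(z)$. On that circle $G\le r/d$. Hence
\begin{equation}\label{neg}
\frac2r\int_{\mathcal F}\nu(D)^2d\mathfrak m\le\frac2d .
\end{equation}

\emph{Step 3: the positive term.} For $z\in\mathcal T$ put
\[
\delta_0(z)=\dist(z,f^{-1}(S)),\qquad\delta=\min(\delta_0,\Lambda/24),
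\qquad L=\log\frac{\Lambda}{8\delta}\ge1 .
\]
If $D\supset D(z,\delta(z))$, Lemma \ref{submean} gives $T_D\gg\delta(z)^2Q_z$ as
quadratic forms. Since $Q_z$ has rank at most two,
\[
\tr(Q_zT_D)\gg\delta(z)^2\tr(Q_z^2)\gg r^2\delta(z)^2p(z)^2 .
\]
Consider the discs $D(z_0,\rho)$ with $2\delta(z)\le\rho\le\Lambda(z)/4$ and
$|z_0-z|\le\rho/2$. They contain $D(z,\delta(z))$, they belong to $\mathcal F$,
and they form a set of $\mathfrak m$-measure $L(z)/4$. Now
$\tr(T_D^2)=\int_D\tr(Q_zT_D)\,dA(z)$, and the integrand is nonnegative
everywhere. By Fubini's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{pos}
\int_{\mathcal F}\frac{\tr(T_D^2)}{r^2}\,d\mathfrak m
\gg\int_{\mathcal T}L\delta^2p^2\,dA
\ge\frac14\Bigl(\int_{\mathcal T}\frac{dA}{L\delta^2}\Bigr)^{-1}.
\end{equation}

\emph{Step 4: the last integral.} We first show that
\begin{equation}\label{whit}
\int_{\mathcal T}\delta_0^{-2}\,dA\ll d\,\#S\log R .
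\end{equation}
Fix $s\in S$ and $i\in\Z$, and consider the points $z$ with
\[
e^{i-1}<|f(z)-s|=\dist(f(z),S)\le e^i .
\]
Let $\rho=\dist(z,\{|f-s|\ge e^{i+1}\})$. On $D(z,\rho)$ we have
$|f-f(z)|\le e^{i+1}+e^i<11e^{i-1}$. By Schwarz's lemma, $f$ takes no value of
$S$ on $D(z,\rho/11)$, so $\delta_0(z)\ge\rho/11$. Lemma \ref{hardy}, applied to
$f-s$, shows that these points contribute $\ll d$ to \eqref{whit}. On
$\mathcal T$ we have $1/R\le\dist(f,S)\le2R$, so only $\ll\log R$ values of $i$
occur. This proves \eqref{whit}.

Now divide $\mathcal T$ into two parts. Where $\Lambda>24r^{1/4}\delta$, we have
$\delta=\delta_0$ and $L\ge\frac14\log r$. Elsewhere
$\delta^{-2}\ll r^{1/2}\Lambda^{-2}$, and Lemma \ref{hardy} gives
$\int_{\mathcal T}\Lambda^{-2}dA\ll d/r$. Consequently
\begin{equation}\label{last}
\int_{\mathcal T}\frac{dA}{L\delta^2}
\ll\frac{d\,\#S\log R}{\log r}+\frac d{\sqrt r}\ll\frac{d\,\#S\log R}{\log r}.
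\end{equation}
Integrate \eqref{var} over $\mathcal F$ and insert \eqref{neg}, \eqref{pos} and
\eqref{last}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statement is unchanged if we enlarge $K$ or multiply $u$ by a nonzero
algebraic number. So we may assume that $K\supset k'$, that $f$ is monic, and
that $r=\rk\Gamma\ge2$. Let $M=\Gamma\otimes\R$. Its Euclidean structure $\hh$ is
the same at every embedding.

Let $R$ be the maximum of $e$, of $e^{8H'}$, and of the moduli of all conjugates
of the elements of $S$. By \eqref{H} and the definition of $H'$,
\[
2H\le\log R\le C_1\bigl(1+\av_\sigma\log R_\sigma\bigr),
\]
where $C_1$ depends only on $E$. Average the two inequalities of
Proposition \ref{upper} over the unit sphere of $M$. By Markov's inequality, each
of the bounds
\[
\av_xI(\mu_x^\sigma-\nu_R^\sigma)\le\frac{8\log R}d,
\qquad\int\Psi_\sigma\circ f^\sigma\,d\bar\mu^\sigma\le4H'
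\]
fails for at most a quarter of the embeddings. Fix $\sigma$ for which both hold.

By the second bound, the set $\{\Psi_\sigma\circ f^\sigma\le\log R\}$ has
$\bar\mu^\sigma$-measure at least $\frac12$. This set is contained in
$\mathcal T$, so Proposition \ref{lower} applies. Comparing it with the first
bound gives
\[
\frac{c_1\log r}{\#S\,\log R}\le8\log R+2 .
\]
Hence $\log r\ll\#S\,(\log R)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Choose $K$ over which $f$ and all sections of $E_f$ are defined. Let $R_\sigma$
be the maximum of $R_\infty$ and the moduli of the critical values of $f^\sigma$.
Then $\av_\sigma\log R_\sigma\le\log R_\infty+a(f)$.

The domain $\{|f^\sigma|>R_\sigma\}$ is a connected finite unramified covering of
$\{|t|>R_\sigma\}$. It is therefore a punctured disc, and its homology is
generated by a large circle. By Lemma \ref{lift}, every narrow section lifts on
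such a circle, so its winding class vanishes. Apply Theorem \ref{main} to the
group of all narrow sections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Fix $\sigma:K\to\R$ and let $\Omega=\{|f^\sigma|>R_\infty\}$. The group
$H_1(\Omega,\Z)$ has a basis of positively oriented loops $\gamma_V$, one around
each connected component $V$ of $\{|f^\sigma|\le R_\infty\}$. Complex conjugation
sends $\gamma_V$ to $-\gamma_{\overline V}$.

Since the node is split over $\R$, the series $q$ and $\alpha$ have real
coefficients at $\sigma$. So the Tate parametrisation commutes with conjugation.
For $P\in E_f(K(u))$, the map \eqref{beta} therefore satisfies
$\beta_P(\bar u)=\beta_P(u)$. The values $m_V$ of the winding class on the loops
$\gamma_V$ thus obey
\[
m_{\overline V}=-m_V .
\]
In particular $m_V=0$ when $V=\overline V$. Every component contains a root of
$f^\sigma$, and a component containing a real root equals its conjugate. Hence
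there are at most $r_2(f^\sigma)$ pairs $\{V,\overline V\}$ with
$V\ne\overline V$. The winding classes at $\sigma$ thus lie in a group of rank at
most $r_2(f^\sigma)$.

Let $\Gamma$ be the group of narrow sections in $E_f(K(u))$ whose winding classes
vanish at every $\sigma$. Its corank is at most $\sum_\sigma r_2(f^\sigma)$.
Theorem \ref{main}, with all $R_\sigma=R_\infty$, bounds its rank in terms of $E$
alone.
\end{proof}

\section{Illustrations}

We first pass from $\Qb$ to $\C$. The point is that one specialisation serves for
all $f$.

\begin{proof}[Proof of Corollary \ref{coA}]
Enlarge $\mathcal B$ so that it contains $S$. Let $\mathcal A\subset\C$ be a
finitely generated $\Qb$-algebra containing $\mathcal B$ and the coefficients of
$a_4,a_6$. Choose a $\Qb$-algebra homomorphism $\theta:\mathcal A\to\Qb$ which is
injective on $\mathcal B$ and preserves the orders of $a_4$, $a_6$ and the
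discriminant at each point of $\mathcal B\cup\{\infty\}$. These are nonempty open
conditions. We obtain a curve $E^0/\Qb(t)$ with multiplicative reduction at
infinity, and a finite set $\mathcal B^0\subset\Qb$.

Let $f$ have degree $d\ge2$ and critical values in $\mathcal B$. After an affine
change of $u$, it is monic with no term in $u^{d-1}$. On such polynomials,
consider the map to the elementary symmetric functions of the $d-1$ critical
values. It is weighted homogeneous, and only $u^d$ maps to zero, so it is finite.
The coefficients of $f$ are therefore integral over $\mathcal A$, and $\theta$
extends to them. Let $f^0\in\Qb[u]$ be the image of $f$.

The critical values of $f^0$ are the images of those of $f$, with the same
multiplicities. So each point of $\mathcal B$ keeps its number of distinct
preimages, and hence its ramification indices. It follows that $E_f$ and
$E^0_{f^0}$ have singular fibres of the same types. Their minimal Weierstrass
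surfaces lie in a flat family with rational double points, which can be resolved
simultaneously after a base change \cite{ar}. The Picard number cannot decrease
under specialisation, so the Shioda--Tate formula gives
\[
\rk E_f(\C(u))\le\rk E^0_{f^0}(\Qb(u)).
\]
Finally $a(f^0)$ is bounded in terms of $\mathcal B^0$, and Theorem \ref{thB}
applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coB}]
Put $G=E\bigl(\bigcup_n\C(u_n)\bigr)$. It has finite rank by Theorem \ref{thB} or
Corollary \ref{coA}. A point of order $N$ gives a nonconstant map
$\mathbb P^1\to X_1(N)$, so $N\le12$ and the torsion subgroup is finite.

The normalised heights $\hh/\deg f_n$ are compatible along the tower. They define
a positive definite form on $G\otimes\R$. By Hindry--Silverman
\cite[Theorem 0.2]{hs}, a point of infinite order on a non-isotrivial elliptic
curve over $\C(u)$ has canonical height at least an absolute positive constant
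times the degree of the minimal discriminant. For $E_{f_n}$ this degree is at
least $\deg f_n$, because of the fibre at infinity. Thus $G$ modulo torsion is
discrete in $G\otimes\R$, and so it is finitely generated.
\end{proof}

\begin{remark}
The curve $y^2=x^3+t^2x^2+1$ has discriminant $-16(4t^6+27)$ and a split fibre of
type $I_6$ at infinity. It gives the family \eqref{ex}. The constant in
Theorem \ref{thA} does not depend on $K$. So the same bound holds for totally real
$c,a_1,\dots,a_d$, and for the rank over $\Q^{\mathrm{tr}}(u)$, where
$\Q^{\mathrm{tr}}$ is the field of all totally real algebraic numbers.
\end{remark}

\begin{remark}
For a fixed $E$, the geometric rank of $E_f$ is bounded on each of the following
sets of polynomials.
\begin{enumerate}
\item The polynomials in $\Q[u]$ whose critical values lie in the unit disc. They
are Zariski dense in the space of polynomials of each degree.
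\item The Shabat polynomials, whose critical values lie in $\{0,1\}$. There is one
for every finite plane tree.
\item The iterates of a post-critically finite polynomial.
\item The iterates of a polynomial in $\Qb[u]$ of degree at least two, all of
whose conjugates have connected Julia set. An example is $u^2+c$ with
$c\in\Q\cap[-2,\frac14]$.
\end{enumerate}
In the last case the critical values of the iterates stay in the filled Julia
set, so $a(f_n)$ is bounded, although the tower may be ramified at infinitely
many places. In cases (3) and (4), Corollary \ref{coB} shows that all points of
$E$ in the tower of iterated preimages are defined at one finite level.
\end{remark}

\end{document}
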